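# Simultaneous Chordal, Comparability and Permutation Graphs: Any Fixed Number of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

The simultaneous membership problem asks whether graphs $G_1,\dots,G_k$ have representations that agree on their shared vertices. Jampani and Lubiw solved it for two chordal, comparability or permutation graphs. We determine its complexity for each of these classes and every fixed $k$, with no restriction on how the graphs intersect.

For chordal graphs the problem is polynomial for every fixed $k$. Our algorithm takes time $n^{k+O(1)}$, and under the Strong Exponential Time Hypothesis this exponent is optimal up to an additive constant. For comparability graphs the problem is solvable in linear time when $k\le 3$ and is NP-complete when $k\ge 4$. The algorithm rests on an extension of the Jampani–Lubiw characterization by composite classes. For permutation graphs the problem is NP-complete when $k\ge 3$.

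## 1 Introduction

Suppose that several graphs from one class share some vertices and the edges among them. The *simultaneous membership problem*, also called the simultaneous representation problem, asks for representations of all the graphs in which each shared vertex is represented by a single object. For comparability graphs it asks for transitive orientations that give each shared edge a single direction.

Jampani and Lubiw [10] introduced the problem for two graphs. They gave algorithms with running time $O(n^3)$ for chordal and permutation graphs and $O(nm)$ for comparability graphs. Most later work concerns *sunflower* families, in which every two graphs share the same vertex set. The journal version [11] extends the comparability and permutation algorithms to sunflowers, and Münch, Rutter and Stumpf [15] improve both to linear time. Sunflowers of interval graphs can also be handled in linear time [18].

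The known hardness results use an unbounded number of graphs. In that setting the problem is NP-complete for sunflowers of chordal graphs [11], and for general families of interval graphs [4], comparability graphs and permutation graphs [15]. To our knowledge, the complexity for a fixed number $k\ge3$ of arbitrarily intersecting graphs was not known for any of the three classes of [10]. We settle it for all three.

**Theorem 1.** *Consider $k$ graphs that intersect arbitrarily, whose union has $n$ vertices and $m$ edges.*

1. *For chordal graphs, the simultaneous membership problem can be solved in $O(kn^{k+1}(n+m))$ time. Unless the Strong Exponential Time Hypothesis fails, it cannot be solved in $O(n^{k-5-\varepsilon})$ time for any fixed $k\ge7$ and $\varepsilon>0$, even for sunflowers of forests.*
2. *For comparability graphs, it can be solved in linear time when $k\le3$, and it is NP-complete for every fixed $k\ge4$.*
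3. *For permutation graphs, it is NP-complete for every fixed $k\ge3$.*

Two graphs always form a sunflower, so the remaining case of two permutation graphs takes linear time [15]. The chordal hardness result of [11] is sometimes quoted as a result about "three or more" graphs [15, 17]. It concerns unbounded $k$, as recorded in [4], and by part 1 it cannot hold for fixed $k$ unless P = NP.

The linear-time algorithm in part 2 applies to any number of graphs, provided that they can be arranged in a cycle so that the graphs containing each edge are consecutive. This covers all triples, all sunflowers, and all time sequences in which each vertex is present for one interval of time.

The chordal problem generalizes the triangulation of $k$-colored graphs. For that problem McMorris, Warnow and Wimer [14] gave an algorithm that is polynomial for fixed $k$, and de Vlas [5] excluded time $f(k)n^{o(k)}$ under the Exponential Time Hypothesis. Our lower bound also determines the coefficient of $k$ in the exponent for simultaneous chordal graphs.

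Section 1.1 fixes notation. Sections 2, 3 and 4 prove the three parts of Theorem 1 in order, and Section 5 lists what remains open.

### 1.1 Notation and Preliminaries

A *family* consists of nonempty graphs $G_i=(V_i,E_i)$, $1\le i\le k$, such that $G_i$ and $G_j$ induce the same graph on $V_i\cap V_j$. Their union is $G=(V,E)$. *Linear time* means time $O(\sum_i(|V_i|+|E_i|))$. The members of the family are

- *simultaneous chordal graphs* if there are subtrees $T_v$ ($v\in V$) of one tree such that, for all $i$ and distinct $u,v\in V_i$, we have $uv\in E_i$ exactly when $T_u$ meets $T_v$;
- *simultaneous comparability graphs* if $G$ has an orientation that is transitive on each $G_i$;
- *simultaneous permutation graphs* if there are linear orders $L,P$ of $V$ such that, for all $i$ and distinct $u,v\in V_i$, we have $uv\in E_i$ exactly when $L$ and $P$ order $u,v$ differently.

In the last definition, $L$ and $P$ list the endpoints of segments between two parallel lines. All three problems are in NP. Hardness for $k$ graphs implies hardness for $k+1$, by adding a new one-vertex graph.

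We use the following standard facts [8]. Chordal graphs are the intersection graphs of subtrees of a tree. Pairwise intersecting subtrees have a common node (the Helly property), so every clique of a graph lies in a bag of any tree decomposition. A chordal graph on $n$ vertices has at most $n$ maximal cliques, and they can be listed in linear time. Two linear orders that agree on their common elements have a common linear extension.

Our NP-hardness proofs start from *monotone NAE-3SAT*: given clauses of three distinct unnegated variables, find a truth assignment under which no clause has three equal values. This problem is NP-complete [12]. The Strong Exponential Time Hypothesis (SETH) [9] implies that for no $\delta>0$ can CNF formulas with $p$ variables and $q$ clauses be tested for satisfiability in time $2^{(1-\delta)p}\,\mathrm{poly}(p,q)$.

## 2 Simultaneous Chordal Graphs

As in [10], we allow a set $F$ of *forced* edges. These are pairs that lie in no common $V_i$ but whose subtrees are required to meet. In this section $G$ includes $F$.

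Call a set $B\subseteq V$ *legal* if $B\cap V_i$ is a clique of $G_i$ for every $i$. Call a tree decomposition legal if all its bags are legal. Taking $T_v$ to be the set of nodes whose bags contain $v$, we see that the problem asks precisely for a legal tree decomposition of $G$.

There may be exponentially many legal sets, but few of them are needed. A *tuple* is a sequence $K=(K_1,\dots,K_k)$ in which $K_i$ is a maximal clique of $G_i$. Define
$$B(K)=\{v\in V:\ v\in K_i\text{ for every } i \text{ with } v\in V_i\}.$$
This set is legal, because $B(K)\cap V_i\subseteq K_i$. The next lemma generalizes the fact that, when triangulating a colored graph, one may assume that every bag contains every color (see [5]).

**Lemma 1.** *If $G$ has a legal tree decomposition, then it has a tree decomposition whose bags are sets $B(K(t))$, where the tuples $K(t)$ at adjacent nodes differ in at most one coordinate.*

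*Proof.* Take a legal decomposition on a tree $T$, and fix $i$. Intersecting its bags with $V_i$ gives a tree decomposition of $G_i$ whose bags are cliques. Enlarge these bags as far as possible while keeping a tree decomposition of $G_i$ on $T$ whose bags are cliques. Call the resulting bags $K_i(t)$.

We claim that each $K_i(t)$ is a maximal clique. Otherwise a strictly larger clique lies in some bag. Let $s$ be a node nearest to $t$ with $K_i(s)\supsetneq K_i(t)$. All other bags on the path from $t$ to $s$ contain $K_i(t)$, and hence equal it. Adding a vertex of $K_i(s)\setminus K_i(t)$ to all of them is a further enlargement, which is a contradiction.

Next subdivide each edge $tt'$ of $T$, and assign tuples to the new nodes by changing $K(t)$ into $K(t')$ one coordinate at a time. For each $i$, the $i$th coordinates still form a tree decomposition of $G_i$.

For a vertex $v$, the nodes $t$ with $v\in B(K(t))$ form an intersection of subtrees, one for each $V_i$ containing $v$. They therefore form a subtree. It includes every node whose original bag contained $v$, so all vertices and edges of $G$ remain covered. □

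We search for a decomposition by dynamic programming over components, in the manner of [1, 14]. A *state* is a pair $(K,C)$, where $K$ is a tuple and $C$ is the vertex set of a component of $G-B(K)$. Write $N(C)$ for the set of neighbors of $C$ outside $C$.

A *move* from $(K,C)$ is a tuple $K'$ that differs from $K$ in at most one coordinate and satisfies $N(C)\subseteq B(K')$. Its *successors* are the states $(K',C')$ with $C'\subseteq C$. Since $N(C)\subseteq B(K')$, these sets $C'$ are exactly the components of $G[C\setminus B(K')]$.

**Algorithm 1**
1. Construct all states, moves and successors. Leave all states unmarked.
2. **While** some unmarked state has a move with no unmarked successor **Do**
3. $\quad$ Mark that state.
4. **End**
5. **If** there is a tuple $K$ all of whose states $(K,C)$ are marked, return YES; **else** return NO.

**Theorem 2.** *Algorithm 1 decides whether $G$ has a legal tree decomposition. It runs in $O(kn^{k+1}(n+m))$ time.*

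*Proof.* We first show, by induction on the order of marking, that for each marked state $(K,C)$ the graph $G[C\cup N(C)]$ has a legal tree decomposition with a bag containing $N(C)$.

Let $K'$ be the move that caused the marking. Create a node with bag $B(K')\cap(C\cup N(C))$. This bag contains $N(C)$, and it contains $N(C')$ for each successor $(K',C')$. Join the new node to the decomposition of each successor, at a bag containing $N(C')$. The result is the required decomposition. If the algorithm returns YES, the same gluing at the bag $B(K)$ gives a legal decomposition of $G$.

Conversely, take a decomposition as in Lemma 1 and root it. We claim that $(K(t),C)$ is marked whenever the vertices of $C$ occur only in bags strictly below $t$. We use induction from the leaves.

Since $C$ is connected, its vertices occur only in the subtree of one child $t'$ of $t$. Each vertex of $N(C)$ occurs both at $t$ and in that subtree, so it occurs at $t'$. Thus $K(t')$ is a move. For each successor $(K(t'),C')$, the vertices of $C'$ occur only strictly below $t'$, so the successor is marked. This proves the claim. Applying it at the root shows that the algorithm returns YES.

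There are at most $n^k$ tuples. For each of them we compute $B(K)$, the components and their neighborhoods in $O(kn+m)$ time. There are at most $kn^{k+1}$ pairs $K,K'$ that differ in at most one coordinate. For each pair, all the corresponding moves and successors are found in $O(n+m)$ time, and there are at most $n$ moves and $n$ successors. If we keep a count of the unmarked successors of each move, the marking takes time linear in the size of this structure. □

We turn to the lower bound. First we show that forced edges can be simulated within a sunflower, using the four-cycle device behind the hardness proof in [11].

**Lemma 2.** *An instance consisting of $k$ vertex-disjoint forests and a set $F$ of forced edges is equivalent to a sunflower of $k$ forests with no forced edges and $2|F|$ additional vertices.*

*Proof.* For each $uv\in F$, add two new nonadjacent vertices $x,y$ to all $k$ graphs. Join both to $u$ in the forest containing $u$, and join both to $v$ in the forest containing $v$. They have no other neighbors. The graphs remain forests.

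In a simultaneous representation, $T_u$ must meet $T_v$, since otherwise $u,x,v,y$ would be a chordless cycle of subtrees. Conversely, given a legal decomposition of the original instance, attach new bags $\{u,v,x\}$ and $\{u,v,y\}$ to a bag containing $u$ and $v$. □

The reduction below splits the variables into groups and lists the assignments of each group, as in [16]. Its paths of multicolored cliques are related to the zipper chains of [5].

**Theorem 3.** *Unless SETH fails, for no fixed $k\ge7$ and $\varepsilon>0$ can the simultaneous membership problem for sunflowers of $k$ forests, regarded as chordal graphs, be solved in $O(n^{k-5-\varepsilon})$ time.*

*Proof.* Put $r=k-5$. Given a CNF formula with $p$ variables and $q\ge1$ clauses, split the variables into $r$ groups of size at most $\lceil p/r\rceil$. We use the $k$ colors $1,\dots,r,\mathsf t,\mathsf w,\mathsf b,\mathsf g,\mathsf s$.

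A *track* is a sequence of *cells*, and each cell carries a set of colors. There are $r+2$ tracks.

- *Track $j$*, for $1\le j\le r$, alternates between *rest* cells $\{j\}$ and *transit* cells, and it begins and ends with a rest cell. Its sequence of transit cells contains a *segment* of $q$ cells for each assignment $\alpha$ of group $j$. The $h$th cell of that segment is $\{\mathsf t\}$ if $\alpha$ satisfies clause $h$, and $\{\mathsf t,\mathsf b\}$ otherwise. Between consecutive segments there is one more transit cell $\{\mathsf t,\mathsf w\}$, called a *wall*.
- The *control track* consists of a cell $\{\mathsf g\}$, then cells from $Z_0$ to $Z_q$, then another cell $\{\mathsf g\}$. The part from $Z_{h-1}$ to $Z_h$ is
$$Z_{h-1},\ Y,\ P_{h,1},\ Y,\ P_{h,2},\ \dots,\ Y,\ P_{h,r},\ Y,\ Z_h.$$
Here $Z_h=\{\mathsf w,\mathsf g,\mathsf t\}$, $P_{h,j}=\{\mathsf w,j\}$, and each $Y$ is a separate cell $\{\mathsf w,\mathsf g\}$.
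- The *selector track* is $X_0,S_1,X_1,\dots,S_q,X_q$, with $X_h=\{\mathsf s\}$ and $S_h=\{\mathsf g,\mathsf b\}$.

Replace each cell by a clique with one vertex for each of its colors. Join two cells completely in each of the following cases: they are consecutive on a track; both are first cells; both are last cells; or they are $X_h$ and $Z_h$ for some $h$.

The $k$ input graphs are the subgraphs induced by the colors, and all other edges are forced. Vertices of the same color are adjacent only when their cells are consecutive on a track. Hence each input graph is a disjoint union of paths. We show that a legal decomposition exists if and only if the formula is satisfiable.

*From an assignment to a decomposition.* Let $(\alpha_1,\dots,\alpha_r)$ satisfy the formula. Put a pointer on the first cell of each track. We advance one pointer at a time, so that the current cells always have pairwise disjoint color sets.

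First advance each track $j$ in turn to the rest cell just before the segment of $\alpha_j$. Then advance the control to $Z_0$. For $h=1,\dots,q$, advance the control to the next $Y$ and perform the following steps for $j=1,\dots,r$:

1. Advance track $j$ to its next transit cell, and then advance the control to $P_{h,j}$.
2. If $j$ is the least index for which $\alpha_j$ satisfies clause $h$, advance the selector through $S_h$ to $X_h$. At this moment no current cell has color $\mathsf g$ or $\mathsf b$.
3. Advance the control to the next $Y$, and then advance track $j$ to its next rest cell.

After these steps, advance the control to $Z_h$. When all clauses are done, advance the control to its last cell, and then finish the tracks $j$ one at a time.

For each single advance, form a bag from all the cells that are current just before or just after it. These bags form a path decomposition covering all edges. Two vertices of the same color in one bag come from consecutive cells of one track, so they are adjacent. Thus the decomposition is legal.

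*From a decomposition to an assignment.* Take a legal decomposition. For a cell $A$, let $T_A$ be the subtree of nodes whose bags contain all of $A$. Joined cells have intersecting subtrees. Cells that share a color and are not consecutive on a track have disjoint subtrees.

Nonconsecutive cells of one track also have disjoint subtrees. Cells at distance two share a color, so a closest counterexample would have distance at least three. It would then give a chordless cycle of at least four subtrees, which is impossible.

Let $\Pi$ be the path from a node containing all first cells to a node containing all last cells. Regard $\Pi$ as a real interval, and let $I(A)$ be the closed interval $T_A\cap\Pi$. The intervals of one track cover $\Pi$, and nonconsecutive ones are disjoint. Since $\Pi$ is connected, all of them are nonempty, consecutive ones meet, and they appear along $\Pi$ in track order. Also $I(X_h)$ meets $I(Z_h)$, by the Helly property applied to $T_{X_h}$, $T_{Z_h}$ and $\Pi$.

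The control cells from $Z_0$ to $Z_q$ cover an interval $J$. All of them have color $\mathsf w$, so $J$ meets no wall. Hence the transit cells of track $j$ that meet $J$ belong to a single segment, say that of $\alpha_j$.

The interval $I(P_{h,j})$ meets no rest cell of track $j$, so it lies within one transit cell $A_{h,j}$ of that segment. For $h<q$, the interval $I(Z_h)$ lies between $I(P_{h,j})$ and $I(P_{h+1,j})$ and meets no transit cell. Therefore $A_{1,j},\dots,A_{q,j}$ are distinct and occur in this order. The segment has exactly $q$ cells, so $A_{h,j}$ is its $h$th cell.

Now fix $h$, and take a point $y$ in the gap between $I(X_{h-1})$ and $I(X_h)$. Then $y\in I(S_h)$. The point $y$ comes after a point of $I(Z_{h-1})$ and before a point of $I(Z_h)$, so it lies in a control cell from $Z_{h-1}$ to $Z_h$. Since $S_h$ has color $\mathsf g$, this cell is some $P_{h,j}$. Thus $y\in I(A_{h,j})$. Since $S_h$ has color $\mathsf b$, the cell $A_{h,j}$ does not have it. So $\alpha_j$ satisfies clause $h$. As $h$ was arbitrary, the formula is satisfiable.

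For fixed $r$, Lemma 2 turns the instance into a sunflower of forests with $n=O(2^{p/r}q)$ vertices. We may assume $\varepsilon\le1$. An $O(n^{r-\varepsilon})$ algorithm would then decide satisfiability in time $2^{(1-\varepsilon/r)p}\,\mathrm{poly}(p,q)$. □

## 3 Simultaneous Comparability Graphs

Each edge $uv$ gives two *arcs*, $\overrightarrow{uv}$ and $\overrightarrow{vu}$. For a set $A$ of arcs, $A^{-1}$ is the set of their reverses. Whenever $u,v$ are nonadjacent neighbors of $w$ in a graph, we relate $\overrightarrow{wu}$ to $\overrightarrow{wv}$, and $\overrightarrow{uw}$ to $\overrightarrow{vw}$. The classes of the equivalence relation so generated are the *implication classes* of the graph.

Following [10], we obtain the *composite classes* of a family by taking the implication classes of all the $G_i$ and repeatedly merging classes that share an arc. The reverse of a composite class is a composite class.

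Theorem 5 of [10] shows that two comparability graphs are simultaneous exactly when $A\cap A^{-1}=\emptyset$ for every composite class $A$. For three graphs this condition is insufficient. Take vertices $a_j,b_j,c_j$ for $j\in\mathbb Z_3$, and three complete tripartite graphs whose parts are, respectively,
$$\{a_j,b_j\},\qquad \{b_j,c_j\},\qquad \{c_j,a_{j+1}\}\qquad (j\in\mathbb Z_3).$$
The arcs from part $j$ to part $j+1$, over all $j$ and all three graphs, form one composite class. The only other class is its reverse, and the two are disjoint. But the class contains the directed triangle $a_0a_1a_2$, so the graphs are not simultaneous.

We show that directed cycles of this kind are the only further obstruction. Call a family *circular* if its graphs can be numbered so that, for every edge $e$, the set $\{i:e\in E_i\}$ is an interval in the cyclic order $1,\dots,k$. Every family of at most three graphs is circular, and so is every sunflower.

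**Theorem 4.** *For a circular family $G_1,\dots,G_k$ the following statements are equivalent.*

1. *The graphs are simultaneous comparability graphs.*
2. *No composite class contains a directed cycle whose vertices all lie in one $V_i$. Here an arc together with its reverse counts as a cycle.*

The proof starts from an orientation that respects the composite classes, and then repairs its directed triangles. We locate these triangles by a modular decomposition that takes the classes into account.

A *labelled digraph* $D$ is an oriented graph with a label on each arc. Isomorphisms must preserve labels. The *relation* of $u$ to $v$ records whether an arc joins them and, if so, its direction and label. A *module* is a nonempty set $M$ such that each vertex outside $M$ has the same relation to all vertices of $M$. A partition into modules has a *quotient*, which is isomorphic to the subdigraph induced by one vertex from each part. We call $D$ *prime* if it has at least three vertices and its only modules are the singletons and $V(D)$.

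A *decomposition tree* of $D$ has root $V(D)$ and has the singletons as leaves. The children of each inner node partition it into modules, and the quotient either has two vertices or is prime. In the second case we call the node prime. The following lemma is standard [6]; we include the short proof.

**Lemma 3.** *Every nonempty labelled digraph has a decomposition tree. All its decomposition trees have the same prime nodes, with the same children.*

*Proof.* For existence, choose a partition into the smallest possible number of modules, subject to there being at least two, and recurse.

Let $\mu$ be a prime node, and let $M$ be a module that meets $\mu$. We claim that $M$ contains $\mu$ or lies inside a child of $\mu$. The children that meet $M$ form a module of the quotient, so either all children meet $M$ or exactly one does.

Suppose that all children meet $M$ but some child $c$ is not contained in $M$. A vertex of $c\setminus M$ then shows that $c$ has the same relation to all the other children. Suppose instead that only $c$ meets $M$, and that $M$ contains a vertex $w\notin\mu$. Then every other child is related to $c$ as $\mu$ is related to $w$. In both cases the other children form a nontrivial module of the quotient. This proves the claim.

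In a second tree, let $\nu$ be the lowest node containing $\mu$. By the claim, each child of $\nu$ that meets $\mu$ lies inside a child of $\mu$. So $\nu$ has at least three children and is prime. Applying the claim to $\nu$ shows that $\mu=\nu$, and that each child of $\mu$ lies inside a child of $\nu$. □

A *core* of $D$ is the quotient at a prime node, provided that this quotient is not transitive. We call $D$ *tame* if all its cores are tournaments.

A *straightening* of a tame digraph is obtained by choosing a linear order on each core and redirecting the arcs between the children of that node accordingly. All other arcs keep their directions. Every quotient is then transitive, and substitution preserves transitivity. So every straightening is a transitive orientation of the underlying graph. In particular, a straightening of a tournament is a linear order.

We need two known facts about implication classes.

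- If $A$ is an implication class and $A\cap A^{-1}=\emptyset$, then $A$ is transitive [8].
- Suppose that a graph with at least two vertices is connected and has a connected complement. Then its vertices can be partitioned into at least two modules so that the arcs between different parts form $A\cup A^{-1}$ for one implication class $A$ (Gallai [7]). Modules here refer to adjacency alone.

**Lemma 4.** *Suppose that in $D$ every vertex has the same relation to any two of its neighbors that are nonadjacent. Then $D$ is tame.*

*Proof.* A core $Q$ inherits the hypothesis. The components of its underlying graph are modules, so this graph is connected. By the hypothesis, the components of the complement are modules too. Hence either $Q$ is a tournament or the complement is connected.

In the second case, take Gallai's partition and class $A$. By the hypothesis, after reversing $A$ if necessary, all arcs of $A$ belong to $Q$ and have one label. So $A\cap A^{-1}=\emptyset$, and $A$ is transitive.

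If $x,y$ lie in one part and $v$ lies outside it, then $x\to v\to y$ is impossible, since it would put $\overrightarrow{xy}$ in $A$. Thus the parts are modules of the labelled digraph $Q$, and so they are singletons. Then $A$ is the whole arc set of $Q$, contradicting the fact that $Q$ is not transitive. □

For a core $Q$ of $D$ and a set $S\subseteq V(D)$, let $Q|S$ be the subdigraph of $Q$ formed by the children that meet $S$.

**Lemma 5.** *Let $D$ be tame and let $S\subseteq V(D)$. Then $D[S]$ is tame, and its cores correspond bijectively, by isomorphisms, to the cores of the tournaments $Q|S$, where $Q$ ranges over the cores of $D$.*

*Moreover, give corresponding cores the same linear order. Give each core $Q$ of $D$ any linear order that extends the resulting straightening of $Q|S$. Then the resulting straightening of $D$ restricts on $S$ to the resulting straightening of $D[S]$.*

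*Proof.* We may assume $S\ne\emptyset$. Intersect the nodes of a decomposition tree of $D$ with $S$, discarding empty sets and repetitions. Each new quotient is an induced subdigraph of an old one. Refine each new quotient by its own decomposition tree. This gives a decomposition tree of $D[S]$.

A transitive quotient of $D$ gives rise only to transitive quotients. So, by Lemma 3, the cores of $D[S]$ are as stated.

Consider an arc within $S$, and the lowest node of the tree of $D$ that contains both its ends. If the quotient there is transitive, neither straightening changes the arc. If it is a core $Q$, both straightenings direct the arc according to the straightening of $Q|S$. □

We next define a system of constraints that can be simplified repeatedly. A *ring* consists of:

- finitely many tame labelled digraphs, called *blocks*;
- a *left set* $L(D)$ and a *right set* $R(D)$ of vertices in each block $D$, which may overlap;
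- a bijection from the cores of all the digraphs $D[R(D)]$ to the cores of all the digraphs $D[L(D)]$, together with an isomorphism for each matched pair.

A matched pair is called a *link*. A *solution* transitively orients the underlying graph of each block. Its restrictions to each $L(D)$ and $R(D)$ must be straightenings of $D[L(D)]$ and $D[R(D)]$, and linked cores must receive corresponding orders.

The reduction in the next proof is similar in spirit to the expansion used by Bläsius and Rutter [3] for simultaneous PQ-ordering.

**Lemma 6.** *If no block of a ring has a directed cycle whose arcs all have the same label, then the ring has a solution.*

*Proof.* First replace each block $D$ by its cores $Q$, with left set $Q|L(D)$ and right set $Q|R(D)$. By Lemma 5 the links carry over, and a solution of the new ring gives a solution of the old one. Each new block is isomorphic to an induced subdigraph of an old block, so the hypothesis is preserved. We may therefore assume that every block is a prime, nontransitive tournament.

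We use induction on the *weight* $w=\sum_D(|V(D)|-1)$. Let $w'$ be the sum of $|V(Q)|-1$ over all cores $Q$ of right sets. Because of the links, $w'$ is also the corresponding sum for left sets.

In a rooted tree with $s$ leaves, the numbers of children of the inner nodes, each reduced by one, sum to $s-1$. Hence $w'\le w$. Equality forces $L(D)=R(D)=V(D)$ for every block.

*Case 1: $w'=w$.* Each block is the only core of its left set and of its right set. So the links arrange the blocks in disjoint cycles. Composing the isomorphisms around one cycle gives an automorphism $\psi$ of a block.

Suppose $\psi(v)\ne v$. The arc between $v$ and $\psi(v)$, together with its images under powers of $\psi$, forms a directed cycle with a single label. This is excluded, so $\psi$ is the identity. We may thus choose any linear order on one block of each cycle and carry it along the links. This gives a solution. The case includes the empty ring.

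*Case 2: $w'<w$.* Put $W(D)=L(D)\cap R(D)$. We build a new ring with one block for each old link. Suppose that the link joins a core $Q$ of $D[R(D)]$ to a core $Q'$ of $D'[L(D')]$. The new block is $Q$, identified with $Q'$ by the given isomorphism. Its left set is $Q|W(D)$ and its right set is $Q'|W(D')$.

Apply Lemma 5 to the inclusions $W(D)\subseteq R(D)$. It shows that the cores of the new left sets correspond bijectively to the cores of all the digraphs $D[W(D)]$. Applied to the inclusions $W(D)\subseteq L(D)$, it shows the same for the cores of the new right sets. These two correspondences define the new links.

The new blocks are prime, nontransitive tournaments, each isomorphic to an induced subdigraph of an old block. Their weight is $w'$. By induction the new ring has a solution.

This solution orders every core of every old left and right set, and it gives linked cores corresponding orders. So it determines straightenings of $D[L(D)]$ and $D[R(D)]$ for each old block $D$. By Lemma 5 and the definition of the new links, both restrict to the same straightening of $D[W(D)]$. They are therefore linear orders that agree on their common elements. Extending them to a linear order of $V(D)$, for each $D$, solves the old ring. □

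*Proof of Theorem 4.* (1) ⇒ (2). An orientation that is transitive on each $G_i$ contains either $A$ or $A^{-1}$, for every composite class $A$. A transitive orientation has no directed cycle, so neither class has one within $V_i$.

(2) ⇒ (1). By (2), every composite class is disjoint from its reverse. Choose one class from each pair $\{A,A^{-1}\}$, and label each chosen arc with its class. This gives a labelled orientation $D$ of $G$. By Lemma 4, each $D_i=D[V_i]$ is tame.

Number the graphs as in the definition of a circular family, with indices modulo $k$. Form a ring with blocks $D_i$ and
$$R(D_i)=L(D_{i+1})=V_i\cap V_{i+1}.$$
Link each core of $D[V_i\cap V_{i+1}]$ on the right of $D_i$ to the same core on the left of $D_{i+1}$, by the identity.

By (2) and Lemma 6, this ring has a solution. It consists of transitive orientations of the $G_i$ in which consecutive graphs agree on their shared edges. The graphs containing any one edge are cyclically consecutive, so they all agree on it. □

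Theorem 4 gives the following test for circular families. It does not need to know the cyclic numbering.

**Algorithm 2**
1. Compute the implication classes of each $G_i$.
2. Merge classes that share an arc, to obtain the composite classes.
3. For each $i$, group the arcs of $G_i$ by composite class.
4. **If** every group is acyclic, return YES; **else** return NO.

For comparability graphs the algorithm runs in linear time. The canonical modular decomposition and a transitive orientation of each $G_i$ can be found in linear time [13]. So can the node and the two children that separate the ends of each edge [15, Lemma 1].

Gallai's description [7] then gives the implication classes. At a node with complete quotient, the arcs from one child to another form a class. At a node with prime quotient, the arcs of the transitive orientation between different children form one class, and their reverses form another.

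Step 2 is a computation of connected components, after a radix sort that identifies the copies of each arc. Steps 3 and 4 use bucket sorting and topological sorting. If the inputs are not known to be comparability graphs, Step 1 can instead be done in $O(\sum_i|V_i||E_i|)$ time [8], and Theorem 4 still applies.

A fourth graph changes the complexity.

**Theorem 5.** *The simultaneous membership problem for four comparability graphs is NP-complete, even when three of them are forests and the fourth is a disjoint union of triangles.*

*Proof.* We reduce from monotone NAE-3SAT. For each variable $x$, put an edge $p_xq_x$ in each of $G_1,G_2,G_3$. For each clause $h=(x_1,x_2,x_3)$, put a triangle $c_{h,1}c_{h,2}c_{h,3}$ in $G_4$. For $i=1,2,3$, with subscripts modulo 3, add to $G_i$ the path
$$p_{x_i},\ r_{h,i},\ c_{h,i},\ c_{h,i+1},$$
where $r_{h,i}$ belongs to $G_i$ only.

Any two of $G_1,G_2,G_3$ induce the edges $p_xq_x$ and some isolated vertices on their intersection. Both $G_i$ and $G_4$ induce the matching $\{c_{h,i}c_{h,i+1}\}$ on their intersection. So the four graphs form a family.

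An orientation of a forest is transitive exactly when every vertex is a source or a sink. Hence compatible transitive orientations of $G_1,G_2,G_3$ correspond to arbitrary choices of direction for the edges $p_xq_x$. Call $x$ true when $p_x\to q_x$. Then $c_{h,i}\to c_{h,i+1}$ exactly when $x_i$ is true. The triangle of clause $h$ is therefore transitive exactly when its three variables are not all equal. □

## 4 Simultaneous Permutation Graphs

With three permutation graphs, the orders $L$ and $P$ can take over the role of $G_4$ in Theorem 5, because a linear order contains no directed triangle. The difficulty is that the forests used there need not be permutation graphs. We replace them by nested paths, and we pass truth values between the paths using three stacks. The routing idea is the one by which every graph has a subdivision that embeds in a book with three pages [2].

**Theorem 6.** *The simultaneous membership problem for three permutation graphs is NP-complete.*

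*Proof.* Take an instance of monotone NAE-3SAT with at least one clause. There are three stacks, indexed modulo 3, each with a dummy token fixed at the bottom. Each variable has a token, and initially all of these lie on stack 1.

*Events.* A *move* transfers the top token of one stack to another. A *test* of a clause takes place when its three tokens are on top of the three stacks. We process each clause as follows:

1. Remove all variable tokens from stack 1, sending the three tokens of the clause to stack 2 and the others to stack 3.
2. Move the top token of stack 2 to stack 1, and the next one to stack 3.
3. Test the clause, and then return all variable tokens to stack 1.

This gives a sequence of polynomially many *events*, namely the moves and tests.

A *stay* is a maximal period that one token spends on one stack. A move *involves* the stay that it ends and the stay that it begins. A test involves the three stays on top. The *items* of a stay $\sigma$ are the events that involve $\sigma$ and the stays directly on top of $\sigma$. They occupy disjoint periods of time, so they are ordered chronologically. Every stay has at least one item.

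*The graphs.* For each event $e$ and each stack $i$ that it involves, we define two vertices $u_{e,i},v_{e,i}$. A move between stacks $i$ and $j$ has two vertices of its own,
$$u_{e,i}=u_{e,j},\qquad v_{e,i}=v_{e,j}.$$
A test has three vertices $c_{e,1},c_{e,2},c_{e,3}$ of its own, and we put
$$u_{e,i}=c_{e,i},\qquad v_{e,i}=c_{e,i+1}.$$

For a stay $\sigma$ on stack $i$ with $\ell$ items, define a graph $H_\sigma$ recursively. Start with a path $w_1,\dots,w_{4\ell}$ on new vertices, and treat the $h$th item as follows.

- If it is an event $e$, identify $w_{4h-3}$ with $u_{e,i}$ and $w_{4h-2}$ with $v_{e,i}$.
- If it is a stay $\sigma'$, substitute $H_{\sigma'}$ for $w_{4h-3}$. That is, join all vertices of $H_{\sigma'}$ to the path neighbors of $w_{4h-3}$, and delete $w_{4h-3}$.

Let $G_i$ be $H_\sigma$ for the stay $\sigma$ of the dummy token of stack $i$. The shared vertices of $G_i$ induce exactly the matching formed by the edges $u_{e,i}v_{e,i}$. Thus both $G_i$ and $G_j$ induce on $V_i\cap V_j$ one edge for each move between stacks $i$ and $j$, and one isolated vertex for each test. The three graphs form a family.

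The path $w_1,\dots,w_{4\ell}$ is represented by the two orders
$$O_1=(w_1,w_3,w_2,w_5,w_4,\dots,w_{4\ell}),\qquad O_2=(w_2,w_1,w_4,w_3,\dots,w_{4\ell},w_{4\ell-1}).$$
A substitution is represented by replacing the vertex, in each of the two orders, by the corresponding order of the substituted graph. So each $G_i$ is a permutation graph.

*From a representation to an assignment.* Suppose that $L,P$ represent the family. Direct every edge according to $L$. This orientation is acyclic, and it is transitive on each $G_i$.

For a stay $\sigma$ on stack $i$, choose one vertex from each substituted graph. This recovers the path of $\sigma$ as an induced subgraph of $G_i$, and its vertices are alternately sources and sinks. All the vertices $u_{e,i}$ on it have odd index. Therefore either $u_{e,i}\to v_{e,i}$ for all events $e$ that involve $\sigma$, or $v_{e,i}\to u_{e,i}$ for all of them. Call the stay true in the first case and false in the second.

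Successive stays of a token share the edge of a move, so they have the same value. This defines a truth assignment. If the three variables of a test $e$ had equal values, then $c_{e,1},c_{e,2},c_{e,3}$ would form a directed triangle. So the assignment is a solution.

*From an assignment to a representation.* Take a solution, and give the dummy tokens arbitrary values. Represent the path of each stay by $(O_1,O_2)$ if its token is true, and by $(O_2,O_1)$ otherwise. Carrying out the substitutions gives orders $(L_i,P_i)$ that represent $G_i$.

In both $L_i$ and $P_i$, vertices of different events appear in chronological order. Within an event $e$, the vertex $u_{e,i}$ precedes $v_{e,i}$ in $L_i$ exactly when the token involved is true. The opposite holds in $P_i$.

Order all the shared vertices chronologically by event, and within each event by the comparisons that the $L_i$ prescribe. For a move, the two prescriptions agree. For a test, the three prescriptions are acyclic, because the three values are not all equal. We obtain a linear order of the shared vertices that agrees with every $L_i$.

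Insert the remaining vertices of $G_1$, $G_2$ and $G_3$ in turn. This gives a common extension $L$ of $L_1,L_2,L_3$. The same argument with all truth values reversed gives a common extension $P$ of $P_1,P_2,P_3$. The pair $L,P$ represents the family. □

Theorems 2–6 and Algorithm 2 together prove Theorem 1.

**Remark.** For two comparability graphs, simultaneous membership is equivalent to the existence of a comparability graph $H$ on $V$ with $H[V_i]=G_i$ for each $i$ [10, Theorem 3]. For three graphs this augmentation problem is NP-complete. Indeed, in the proof above a solution gives such an $H$, and $H$ is even a permutation graph. The converse direction used only an acyclic orientation that is transitive on each $G_i$, which any such $H$ supplies. So for three graphs one formulation takes linear time and the other is NP-complete.

## 5 Discussion

The three classes behave alike for two graphs, but they separate as the number of graphs grows. Permutation graphs become hard at three graphs and comparability graphs at four. Chordal graphs remain polynomial for every fixed number, although they are the only one of the three classes that is hard for unbounded sunflowers.

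For chordal graphs, our bounds place the optimal exponent between $k-5$ and $k+3$ under SETH, and we have not determined it exactly. For $k=2$ the $O(n^3)$ algorithm of [10] is faster than Algorithm 1, and we do not know whether linear time is possible there.

For comparability graphs, it would be useful to know which intersection patterns other than the circular ones are tractable. Our methods also leave open the corresponding classification for a fixed number of arbitrarily intersecting interval graphs.
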